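\documentclass{amsart}
\usepackage{amssymb}

\def\Q{\mathbb Q}
\def\one{\mathbf 1}
\def\L{\mathcal L}
\def\O{\mathcal O}
\def\eps{\varepsilon}
\def\asc{\mathrm{asc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Peeling and balanced oriented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the chromatic quasisymmetric function distinguishes
balanced oriented trees, even modulo products. Balance restricts
only the vertices reached from the centroid through largest
branches; the other branches are arbitrary. This is a special case
of a conjecture of Aval, Djenabou and McNamara. It answers a question
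of Awan and Bernardi for many trees, including all complete $d$-ary
trees with $d\geq 3$.
\end{abstract}
\maketitle

\section{Introduction}

Stanley~\cite{Sta} asked whether a tree is determined by its
chromatic symmetric function. For a directed graph $G$, the
\emph{chromatic quasisymmetric function} of Shareshian and
Wachs~\cite{SW} and Ellzey~\cite{Ell} is
\begin{equation}\label{eq:X}
X_G=\sum_{\sigma}q^{\asc(\sigma)}\prod_{v}x_{\sigma(v)}.
\end{equation}
Here $\sigma$ runs over the proper colourings of $G$ by positive
integers, and $\asc(\sigma)$ counts the edges $u\to v$ with
$\sigma(u)<\sigma(v)$. Alexandersson and Sulzgruber~\cite{AS} asked
whether (\ref{eq:X}) distinguishes oriented trees, and Aval, Djenabou
and McNamara~\cite{ADM} conjectured that it does. Awan and
Bernardi~\cite[Question 10.7(ii)]{AB} asked whether their finer
invariant, the quasisymmetric $B$-polynomial, distinguishes the
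orientations of a fixed tree.

The known cases have either a special orientation or a thin shape.
Hasebe and Tsujie~\cite{HT} treated trees directed away from a root,
and Liu and Weselcouch~\cite{LW1,LW2} treated series-parallel posets
and posets of width two; see the survey in~\cite{ADM}. For the
$B$-polynomial, Narayanan and Sawant~\cite{NS} treated oriented paths
and a class of proper caterpillars.

This article proves the conjecture within a class of trees that we
call \emph{balanced} (Theorem~\ref{thm:main}). The class has no bound
on degree or depth. It contains every orientation of a complete
$d$-ary tree with $d\geq3$, and every rooted oriented tree is a branch
of one of its members. We do not prove the conjecture in full, and we
compare balanced trees only with each other.

From $X_T$ we extract signed counts of the ways to peel $T$ apart.
These give the high-degree terms of a polynomial that factors over
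the branches at the centroid. The missing terms leave one ambiguity,
an ideal Prouhet--Tarry--Escott identity among the largest branches.
Such identities do occur. The main step shows that, for two trees with
equal counts, each one forces another among smaller branches, which
cannot continue forever.

Several ingredients have precedents. Recovering a rooted tree by
unique factorization goes back to Gordon and McMahon~\cite{GM}, and is
also the method of~\cite{HT}. Our peeling operators come from the Lie
cobracket on oriented trees studied by Sinha and Walter~\cite{SiW},
and Lemma~\ref{lem:hang} is a form of the multiplicativity familiar
from the Hopf algebra of rooted trees~\cite{CK}. The
Prouhet--Tarry--Escott problem was first linked to Stanley's question
by Aliste-Prieto, de Mier and Zamora~\cite{AMZ}.

\section{Trees and Peeling}

All trees are finite, nonempty and oriented, and $|T|$ is the number
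of vertices of $T$. A \emph{limb} is a rooted tree together with a
sign. Deleting an edge of a tree leaves two components, which we call
\emph{sides}. We regard a side $C$ as a limb. Its root is its endpoint
of the deleted edge, and its sign $\eps(C)$ is $+1$ if that edge
points out of $C$ and $-1$ otherwise. The \emph{branches} of a rooted
tree are the components left by deleting the root. Each branch is a
side, and hence a limb.

\begin{definition}\label{def:bal}
A single vertex is \emph{balanced}. A rooted tree with $m>1$
vertices, whose largest branches have $k$ vertices, is
\emph{balanced} if the following conditions hold.
\begin{enumerate}
\item[(B1)] We have $k<m/2$.
\item[(B2)] If $k>1$ and the largest branches are exactly two limbs of
opposite signs, then $k<m/3$.
\item[(B3)] Every largest branch is balanced.
\end{enumerate}
An unrooted tree is \emph{balanced} if it is balanced for some choice
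of root.
\end{definition}

By (B1) the root is the unique centroid. Thus an isomorphism between
balanced trees automatically preserves their roots.

\begin{example}\label{ex:sph}
Suppose that the leaves of a rooted tree all have the same depth, and
that every non-leaf vertex of depth $i$ has $d_i\geq3$ children. Then
every orientation of this tree is balanced.
\end{example}

\begin{example}
Let $A$ be any limb. Join a new root to $A$, to the centre of an
oriented star with $|A|+2$ vertices, and to two new leaves. The result
is balanced.
\end{example}

We work in the $\Q$-vector space whose basis is the set of isomorphism
classes of unrooted trees. If $\xi$ is a linear functional on the span
of the trees with $j$ vertices, define the \emph{peeling operator}
\[
R_\xi T=\sum_{|C|=j}\eps(C)\,\xi(C)\,(T\setminus C),
\]
where $C$ runs over the sides of $T$. Let $\one$ be the functional
equal to $1$ on every tree. Write $R_j$ for the peeling operator of its
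restriction to trees with $j$ vertices.

\begin{definition}
Let $\Xi_n$ be the span of the functionals
$T\mapsto\one(R_{j_r}\cdots R_{j_1}T)$, $r\geq0$, on trees with $n$
vertices. The \emph{class} $[T]$ of such a tree is the linear form
$\xi\mapsto\xi(T)$ on $\Xi_n$.
\end{definition}

Note that $\one\in\Xi_n$, and that every class takes the value $1$ at
$\one$.

\begin{proposition}\label{prop:class}
The function $X_T$ determines $[T]$. Indeed, $[T]$ depends only on
$X_T$ modulo products of quasisymmetric functions of positive degree.
\end{proposition}

\begin{proof}
We use the convolution of $\Q[q]$-linear functionals on quasisymmetric
functions; see~\cite{ABS}. Separating small colours from large ones
gives
\[
\Delta X_G=\sum_{V(G)=C\sqcup D}q^{e(C,D)}X_{G[C]}\otimes X_{G[D]},
\]
where $e(C,D)$ counts the edges directed from $C$ to $D$.

For $j\geq1$, define $\pi_j(f)$ as follows: take the part of $f$ of
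degree $j$, set $t$ variables equal to $1$ and the rest to $0$, and
extract the coefficient of $t$ in the resulting polynomial. Then
$\pi_j$ is an infinitesimal character, that is, it vanishes on
constants and on products of functions of positive degree. This
property is preserved by commutators.

An infinitesimal character $\phi$ vanishes on $X_G$ when $G$ is empty
or disconnected. Hence for a tree $T$,
\[
[\pi_j,\phi](X_T)=(q-1)\sum_{|C|=j}\eps(C)\,\pi_j(X_C)\,
\phi(X_{T\setminus C}),
\]
summed over sides $C$. At $q=1$ a tree $C$ with $j$ vertices has
chromatic polynomial $t(t-1)^{j-1}$, so $\pi_j(X_C)=(-1)^{j-1}$.
Therefore, if $n=|T|=j_0+\cdots+j_r$ with all $j_i\geq 1$, the value at
$q=1$ of
\[
(q-1)^{-r}\,[\pi_{j_1},[\pi_{j_2},\ldots,[\pi_{j_r},\pi_{j_0}]\ldots]](X_T)
\]
is $(-1)^{n-r-1}\one(R_{j_r}\cdots R_{j_1}T)$.
\end{proof}

\begin{lemma}\label{lem:alg}
If $\xi\in\Xi_j$, then $R_\xi$ lies in the algebra generated by
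$R_1,R_2,\ldots$. Consequently, if $[T]=[T']$ and $U$ is a product of
such operators, then $UT$ and $UT'$ have the same class, where classes
are extended linearly.
\end{lemma}

\begin{proof}
We claim that $R_\eta R_\xi-R_\xi R_\eta=R_\zeta$, where
$\zeta(E)=\eta(R_\xi E)$. The first statement then follows by induction
on the number $r$ in the definition of $\Xi_j$, and the second is
immediate from the first.

A term of $R_\eta R_\xi T$ removes a side $C$, and then a side $D$ of
$T\setminus C$. If $D$ does not contain the neighbour of $C$, then $C$
and $D$ are disjoint sides of $T$, and the same term occurs in
$R_\xi R_\eta T$. Otherwise $E=C\cup D$ is a side of $T$, and $C$ is a
side of $E$ that avoids the root of $E$. The weight of this term is
$\eps(E)\eps(C)\xi(C)\eta(E\setminus C)$. The uncancelled terms of
$-R_\xi R_\eta T$ give the same expression for the sides $C$ of $E$
that contain the root, because $\eps(E\setminus C)=-\eps(C)$ in $E$.
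The total for a given $E$ is $\eps(E)\zeta(E)(T\setminus E)$.
\end{proof}

\section{Rooted Polynomials}

Let $\mathcal G$ be the set of finite products of operators
$\exp(R_\xi)$ with $\xi\in\bigcup_j\Xi_j$. For $g\in\mathcal G$, a term
of $gT$ is a sequence of removals of sides, each made by a specified
factor of $g$. Its weight is the product of the numbers
$\eps(C)\xi(C)$, divided by $r!$ for each factor that makes $r$
removals.

Given a limb $C$, join its root to a new vertex by an edge directed
according to its sign. Let $c_C(g)$ be the total weight of the
sequences that leave exactly the new vertex.

\begin{lemma}\label{lem:hang}
We have $gT=\sum_S\bigl(\prod_Cc_C(g)\bigr)S$, where $S$ runs over the
subtrees of $T$ and $C$ over the components of $T\setminus S$.
\end{lemma}

\begin{proof}
In a sequence that leaves $S$, each removed side lies in one component
of $T\setminus S$. Whether it can be removed depends only on the
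earlier removals in that component. If one factor of $g$ makes
$r_1,r_2,\ldots$ removals in the various components, they can be
interleaved in $(\sum r_i)!/\prod r_i!$ ways. So the total weight
factors over the components.
\end{proof}

For a rooted tree $A$ and a limb $C$, put
\[
P_A(z;g)=\sum_{S\ni\,\mathrm{root}}z^{|S|}\prod_Dc_D(g),
\qquad f_C(z;g)=c_C(g)+P_C(z;g),
\]
where $D$ runs over the components of $A\setminus S$. These
polynomials are monic in $z$, of degrees $|A|$ and $|C|$, and
\begin{equation}\label{eq:prod}
P_A=z\prod_{C\text{ a branch of }A}f_C .
\end{equation}

\begin{lemma}\label{lem:top}
Fix $g\in\mathcal G$ and integers $m$ and $d>k$. There is
$\eta\in\Xi_m$ such that the coefficient of $z^d$ in $P_A(z;g)$ equals
$\eta(A)$ for every rooted tree $A$ with $m$ vertices whose branches
have at most $k$ vertices.
\end{lemma}

\begin{proof}
Every subtree with $d$ vertices contains the root. By
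Lemma~\ref{lem:hang}, the coefficient is the value of $\one$ on the
part of $gA$ with $d$ vertices. Now apply Lemma~\ref{lem:alg}.
\end{proof}

For rooted trees $A,A'$ of the same size whose branches have at most
$k$ vertices, write $A\approx_kA'$ if
\[
\deg_z(P_A-P_{A'})\leq k\qquad\text{for all }g\in\mathcal G.
\]
By Lemma~\ref{lem:top}, this holds whenever $[A]=[A']$.

\begin{lemma}\label{lem:ufd}
Let $A$ and $A'$ be rooted trees.
\begin{enumerate}
\item If $P_A=P_{A'}$ for all $g\in\mathcal G$, then $A\cong A'$.
\item If $A\approx_kA'$, and some limb with $k$ vertices is a branch of
both, then $A\cong A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $g=\prod_{j\leq|A|}\exp(t_jR_j)$ and regard the $t_j$ as
indeterminates. For a limb $C$, the variable $t_{|C|}$ occurs in $f_C$
only through the term $\eps(C)t_{|C|}$. So $f_C$ is irreducible in
$\Q[t_1,t_2,\ldots][z]$. It determines $|C|$ and $\eps(C)$, and also
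$P_C=f_C(z)-f_C(0)$. Unique factorization in (\ref{eq:prod}) and
induction on $|A|$ prove (1).

If $C$ is the common branch in (2), then $P_A-P_{A'}$ is divisible by
$zf_C$, which has degree $k+1$. So $P_A=P_{A'}$, and (1) applies.
\end{proof}

\section{Ideal Pairs}

Let $e_h$ be the $h$-th elementary symmetric polynomial.

\begin{definition}
Two lists $\alpha_1,\ldots,\alpha_p$ and $\alpha'_1,\ldots,\alpha'_p$
of linear forms on $\Xi_k$ are an \emph{ideal pair} if
$e_h(\alpha)=e_h(\alpha')$ for all $h<p$, while
$\kappa:=e_p(\alpha)-e_p(\alpha')$ is not the zero polynomial.
\end{definition}

For an ideal pair and an indeterminate $W$ we have
\begin{equation}\label{eq:ideal}
\prod_i(W+\alpha_i)-\prod_i(W+\alpha'_i)=\kappa,
\qquad\text{and so}\qquad
\kappa=-\prod_l(\alpha'_l-\alpha_i)\quad\text{for each }i.
\end{equation}
Put $w_i=\prod_{l\neq i}\alpha_l$ and $w'_i=\prod_{l\neq i}\alpha'_l$.
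The derivative of $\kappa$ in a direction $\eta\in\Xi_k$ is
\[
\partial_\eta\kappa=\sum_iw_i\,\alpha_i(\eta)-\sum_iw'_i\,\alpha'_i(\eta).
\]

\begin{example}
The space $\Xi_3$ is spanned by $\one$ and $\one\circ R_1$. The second
functional takes the value $0$ on the directed path $L$, and the
values $2$ and $-2$ on the other two trees $Y$ and $Y'$ with three
vertices. Hence $[L],[L]$ and $[Y],[Y']$ are an ideal pair.
\end{example}

\begin{lemma}\label{lem:dir}
If $\partial_\eta\kappa=0$ for an ideal pair, then the $2p$ numbers
$\alpha_i(\eta)$, $\alpha'_i(\eta)$ are all equal.
\end{lemma}

\begin{proof}
The polynomial $\kappa(\xi+t\eta)$ does not depend on $t$. By
(\ref{eq:ideal}), its degree in $t$ is the number of indices $l$ with
$\alpha'_l(\eta)\neq\alpha_i(\eta)$, for any fixed $i$.
\end{proof}

\begin{lemma}\label{lem:sign}
Suppose that $p\geq3$ and that every form of an ideal pair takes the
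value $1$ or $-1$ at $\one$. Then all $2p$ values are equal.
\end{lemma}

\begin{proof}
Call a form positive or negative according to its value at $\one$.
Since $e_1(\alpha)=e_1(\alpha')$, each list has $a$ positive and $b$
negative forms, for the same $a$ and $b$. Suppose that $a,b>0$.

In the factorization (\ref{eq:ideal}) of $\kappa$, the number of
factors vanishing at $\one$ is $a$ when $\alpha_i$ is positive and $b$
when it is negative. By unique factorization $a=b$, so $a\geq2$.

When $\alpha_i$ is positive, the other factors are the forms
$\alpha'_l-\alpha_i$ with $\alpha'_l$ negative. Each takes the value
$-2$ at $\one$, so their multiset does not depend on $i$. Summing them
shows that all positive $\alpha_i$ coincide. The same holds for the
negative $\alpha_i$, and for each sign in the second list. The four
resulting forms are distinct, because $\kappa\neq0$.

The two products in (\ref{eq:ideal}) have the same derivative in $W$.
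It has degree $2a-1$ and four distinct roots, each of multiplicity at
least $a-1$. Thus $4(a-1)\leq2a-1$, contradicting $a\geq2$.
\end{proof}

\begin{proposition}\label{prop:level}
Let $A\approx_kA'$ be non-isomorphic balanced rooted trees, at least
one of which has a branch with $k$ vertices. Assume that
non-isomorphic balanced trees with $k$ vertices have different
classes. Then:
\begin{enumerate}
\item We have $k>1$. The trees $A$ and $A'$ have the same number
$p\geq2$ of branches with $k$ vertices, and these $2p$ branches all
have the same sign.
\item Deleting these branches from $A$ and from $A'$ leaves isomorphic
rooted trees.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m=|A|$. If $k=1$, both trees are stars and $m\geq3$. For
$g=\exp(R_1)$, the coefficient of $z^{m-1}$ in $P_A$ is the sum of the
signs of the leaves, and this determines $A$. So $k>1$.

Let $B_1,\ldots,B_p$ and $B'_1,\ldots,B'_{p'}$ be the branches with $k$
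vertices. We may assume $p\geq p'$. Put $\ell_i=\eps(B_i)[B_i]$ and
$\ell'_i=\eps(B'_i)[B'_i]$. For $\xi\in\Xi_k$ and $g=\exp(R_\xi)$ we
have
\[
P_A=z^{m-pk}\prod_i\bigl(z^k+\ell_i(\xi)\bigr).
\]
Hence $e_h(\ell)=e_h(\ell')$ whenever $m-hk>k$, and in particular for
$h<p$.

An equality $\ell_i=\ell'_l$ would give a common branch, by (B3) and
our assumption. Lemma~\ref{lem:ufd}(2) excludes this. Therefore
$e_p(\ell)\neq e_p(\ell')$, and so
\[
1\leq n_0:=m-pk\leq k.
\]
By (B1), $p\geq2$. If $p=2$, then $B_1$ and $B_2$ have the same sign by
(B2). Evaluating $e_1$ at $\one$ then shows that $p'=2$ and that all
four signs agree. If $p\geq3$, evaluating $e_1^2-2e_2$ at $\one$ gives
$p'=p$, and Lemma~\ref{lem:sign} applies. This proves (1). Let $\eps$
be the common sign. The classes $\alpha_i=[B_i]$ and $\alpha'_i=[B'_i]$
form an ideal pair.

To prove (2), fix $g\in\mathcal G$ and write $f_i=f_{B_i}(z;g)$. Let
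$Q$ be the product of $f_C(z;g)$ over the other branches of $A$, so
that $\deg Q=n_0-1$. Define $f'_i$ and $Q'$ likewise. By
Lemma~\ref{lem:ufd}(1) it is enough to show that $Q=Q'$.

Replacing $g$ by $g\exp(R_\xi)$, with $\xi\in\Xi_k$, adds
$\eps\alpha_i(\xi)$ to $f_i$ and does not change $Q$. Thus
\begin{equation}\label{eq:shift}
\deg_z\Bigl(Q\prod_i(f_i+\eps\alpha_i)
-Q'\prod_i(f'_i+\eps\alpha'_i)\Bigr)<k .
\end{equation}
The part of degree $p-1$ in $\xi$ gives
\begin{equation}\label{eq:first}
\deg_z\Bigl(Q\sum_iw_if_i-Q'\sum_iw'_if'_i\Bigr)<k .
\end{equation}
Let $k'$ be the largest size of a branch of any $B_i$ or $B'_i$. By
(B1), $2k'<k$. For $1\leq d<k-k'$, Lemma~\ref{lem:top} gives
$\eta_d\in\Xi_k$ such that the coefficients of $z^{k-d}$ in $f_i$ and
$f'_i$ are $\alpha_i(\eta_d)$ and $\alpha'_i(\eta_d)$. Let $b_d$ and
$b'_d$ be the coefficients of $z^{n_0-1-d}$ in $Q$ and $Q'$.

We claim that for $1\leq d<\min(n_0,k-k')$ we have $b_d=b'_d$, and the
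numbers $\alpha_i(\eta_d),\alpha'_i(\eta_d)$ are all equal. Assume this
for smaller $d$. The coefficient of $z^{n_0-1+k-d}$ in
(\ref{eq:first}) vanishes. Since $\sum w_i=\sum w'_i=e_{p-1}(\alpha)$,
the contributions from smaller $d$ cancel, leaving
\[
\partial_{\eta_d}\kappa=(b'_d-b_d)\,e_{p-1}(\alpha).
\]
By (\ref{eq:ideal}), the left side is invariant under
$\xi\mapsto\xi+W\one$. The polynomial $e_{p-1}(\alpha)$ is not, since
its value at $W\one$ is $pW^{p-1}$. So $b_d=b'_d$ and
$\partial_{\eta_d}\kappa=0$. Lemma~\ref{lem:dir} completes the proof of
the claim.

If $n_0\leq k-k'$, the claim gives $Q=Q'$. Otherwise it shows that
every $f_i$ and $f'_i$ differs from $F:=f_1$ by a polynomial of degree
at most $k'$. Put $\xi=W\one$ in (\ref{eq:shift}) and take the
coefficients of $W^{p-1}$ and $W^{p-2}$. We find that
$Qe_h(f)-Q'e_h(f')$ has degree less than $k$ for $h=1,2$. Now
\[
e_2(f)-(p-1)Fe_1(f)=-\tbinom p2F^2+e_2(f_1-F,\ldots,f_p-F),
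\]
and the same identity holds for $f'$. Hence $F^2(Q-Q')$ has degree at
most $\max(2k-1,\,n_0-1+2k')$, which is less than $2k$. As $\deg F=k$,
we conclude that $Q=Q'$.
\end{proof}

\section{The Reconstruction Theorem}

\begin{theorem}[Reconstruction Theorem]\label{thm:main}
Let $T$ and $T'$ be balanced trees with $n$ vertices. If $[T]=[T']$,
then $T\cong T'$. In particular, the chromatic quasisymmetric function
distinguishes balanced trees, even modulo products.
\end{theorem}

\begin{proof}
The second statement follows from the first by
Proposition~\ref{prop:class}. We prove the first by induction on $n$.
Suppose that $T\not\cong T'$, and root both trees at their centroids.

Let $\L_0=\{T\}$ and $\L'_0=\{T'\}$. Given $\L_i$ and $\L'_i$, let
$k_{i+1}$ be the largest size of a branch of a member of either
collection. Let $\L_{i+1}$ and $\L'_{i+1}$ consist of the branches of
that size, taken with multiplicity, of the members of $\L_i$ and
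$\L'_i$ respectively. All these trees are balanced, by (B3). Consider
the following statements.
\begin{enumerate}
\item[(a$_i$)] No member of $\L_i$ is isomorphic, as a rooted tree, to
a member of $\L'_i$.
\item[(b$_i$)] Any two members $M,M'$ of $\L_i\cup\L'_i$ satisfy
$M\approx_{k_{i+1}}M'$.
\end{enumerate}
Both hold for $i=0$.

Suppose that they hold for some $i$. Apply
Proposition~\ref{prop:level} first to the pairs in $\L_i\times\L'_i$
that involve a fixed member having a branch of size $k_{i+1}$, and
then to all pairs. We obtain $k_{i+1}>1$. We also find that all
members of $\L_i\cup\L'_i$ have the same number $p_{i+1}\geq2$ of
branches of that size, that these branches have one common sign, and
that deleting them always leaves the same rooted tree.
Lemma~\ref{lem:ufd}(2) then gives (a$_{i+1}$).

The $k_i$ strictly decrease, so they cannot all exceed $1$. It is
therefore enough to prove (b$_r$), for $r\geq1$, assuming (a$_i$) for
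$i\leq r$ and (b$_i$) for $i<r$.

Call the members of $\L_r\cup\L'_r$ \emph{buds}. Write $k=k_r$ for
their size and $\eps$ for their common sign. For $i<r$, deleting the
buds from a member $M$ of $\L_i\cup\L'_i$ leaves a rooted tree $K_i$
that does not depend on $M$. We call the positions of the buds
\emph{slots}. The iterated wreath product of the symmetric groups of
degrees $p_{i+1},\ldots,p_r$ permutes the slots transitively, and acts
compatibly on $K_i$ by automorphisms.

For a set $J$ of slots of $M$, let $\alpha_J$ be the product of the
classes of the buds in those slots. For an orbit $\O$ of sets of
slots, put $s_\O(M)=\sum_{J\in\O}\alpha_J$. Let $\pi(M)$ be the product
of the classes of all buds of $M$. We regard a bud as having a single
slot, filled by itself.

\medskip\noindent\emph{Step 1. Unless $\O$ consists of the set of all
slots, $s_\O(M)$ is the same for all $M\in\L_i\cup\L'_i$.}

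We use downward induction on $i$, the case $i=r$ being trivial. Let
$i<r$ and $p=p_{i+1}$. Let $M_1,\ldots,M_p$ be the largest branches of
$M$, each having $\nu$ slots. Suppose that a set in $\O$ contains all
the slots of exactly $h$ of these branches. By induction,
\begin{equation}\label{eq:orbit}
s_\O(M)=\lambda_\O\,e_h\bigl(\pi(M_1),\ldots,\pi(M_p)\bigr),
\end{equation}
where $\lambda_\O$ does not depend on $M$. If the set has no other
slots, then $\lambda_\O=1$. We must show that the $e_h$ in
(\ref{eq:orbit}) is independent of $M$ for $h<p$.

Suppose not. Take the least $h<p$ for which it differs for two members
$M$ and $M'$, and put $u=h\nu$. Among orbits of sets of at most $u$
slots, exactly one has $s_\O(M)\neq s_\O(M')$, namely the orbit of
unions of $h$ whole branches.

Let $\xi\in\Xi_k$. The coefficient of $z^{|M|-uk}$ in
$P_M(z;\exp R_\xi)$ is a sum over sequences of $u$ removals of sides
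with $k$ vertices that avoid the root. Such a side is either a bud or
is disjoint from all buds. The coefficient therefore has the form
\begin{equation}\label{eq:slots}
\sum_{|J|\leq u}\gamma_J\,\alpha_J(\xi),
\end{equation}
where $J$ is the set of slots whose buds are removed. The number
$\gamma_J$ is computed from the pieces removed from $K_i$ and from the
order of the removals. So it does not depend on $M$ and is constant on
orbits. Moreover $\gamma_J=\eps^u$ when $|J|=u$.

Hence, for some $\xi$, this coefficient differs for $M$ and $M'$. But
$\nu k\leq k_{i+1}$, so
\[
|M|-uk\geq|M|-(p-1)k_{i+1}>k_{i+1}.
\]
This contradicts (b$_i$).

\medskip\noindent\emph{Step 2. The classes of the buds of $T$ and of
$T'$ form an ideal pair.}

Let $D_1,\ldots,D_N$ and $D'_1,\ldots,D'_N$ be these buds, where
$N=p_1\cdots p_r\geq2$. Put $\alpha_j=[D_j]$ and $\alpha'_j=[D'_j]$.
Step 1 with $i=0$ gives $e_h(\alpha)=e_h(\alpha')$ for $h<N$. By
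(a$_r$) and the induction on $n$, no $\alpha_j$ equals an $\alpha'_l$.
All these forms take the value $1$ at $\one$, so unique factorization
gives $\kappa=\prod\alpha_j-\prod\alpha'_j\neq0$.

\medskip\noindent\emph{Step 3. The tree $K:=K_0$ has at most $k$
vertices.}

Remove sides with $k$ vertices from $T$, now without regard to the
root. As long as more than $k$ vertices remain, every removed side is
a bud or is disjoint from all buds. Indeed, cutting an edge inside a
bud produces one side with fewer than $k$ vertices, and that side can
be neither the removed one nor the remaining one.

Suppose that $|K|>k$. Then $\one(R_\xi^NT)/N!$ has the form
(\ref{eq:slots}) with $u=N$, and the numbers $\gamma_J$ are the same
for $T$ and $T'$. Lemma~\ref{lem:alg} and Step 1 now give $\kappa=0$,
contradicting Step 2.

\medskip\noindent\emph{Step 4. Statement \textup{(b$_r$)} holds.}

Consider $R_\xi^{N-1}T$, whose terms have $|K|+k>k$ vertices. By
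Step 3, a removed side that is not a bud would have to be all of $K$.
But $K$ is not a side while at least two buds remain. So only buds are
removed, and
\[
R_\xi^{N-1}T=(N-1)!\,\eps^{N-1}\sum_jw_j(\xi)\,(K\cup D_j).
\]
The same holds for $T'$. By Lemma~\ref{lem:alg},
\begin{equation}\label{eq:allbutone}
\sum_jw_j(\xi)\,[K\cup D_j]=\sum_jw'_j(\xi)\,[K\cup D'_j]
\qquad\text{for all }\xi\in\Xi_k .
\end{equation}

Root $K\cup D_j$ at the root of $D_j$. Then $K$ becomes a branch $U$.
Since the slots are permuted transitively, the limb $U$ does not
depend on $j$, and it is the same for $T'$. By (\ref{eq:prod}),
$P_{K\cup D_j}=f_UP_{D_j}$.

Put $k'=k_{r+1}$ and fix $g\in\mathcal G$. The branches of these rooted
trees have at most $\max(k',|K|)$ vertices. By Lemma~\ref{lem:top} and
(\ref{eq:allbutone}),
\[
\deg_z\Bigl(f_U\cdot\Bigl(\sum_jw_jP_{D_j}-\sum_jw'_jP_{D'_j}\Bigr)\Bigr)
\leq\max(k',|K|).
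\]
As $f_U$ is monic of degree $|K|$, the second factor has degree at most
$k'$.

Let $d>k'$. By Lemma~\ref{lem:top} there is $\eta\in\Xi_k$ whose value
on each bud $D$ is the coefficient of $z^d$ in $P_D$. The degree bound
says exactly that $\partial_\eta\kappa=0$. By Lemma~\ref{lem:dir},
$\eta$ takes the same value on all buds. As $g$ and $d$ were arbitrary,
this proves (b$_r$), and with it the theorem.
\end{proof}

The quasisymmetric $B$-polynomial of~\cite{AB} is a sum over all
colourings, with separate variables recording ascents and descents.
The terms in which every edge is an ascent or a descent recover $X_T$.
We therefore obtain the following partial answer to the question of
Awan and Bernardi.

\begin{corollary}
Let $T$ be an undirected tree that satisfies
Definition~\ref{def:bal} with the words ``of opposite signs'' omitted,
for example a tree as in Example~\ref{ex:sph}. Then non-isomorphic
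orientations of $T$ have different chromatic quasisymmetric functions,
and hence different quasisymmetric $B$-polynomials.
\end{corollary}

\section{Final Remarks}

The proof uses only the numbers $\one(R_{j_r}\cdots R_{j_1}T)$, and one
may ask whether they determine every oriented tree. By
Proposition~\ref{prop:class}, a positive answer would prove the
conjecture of~\cite{ADM}.

Two obstacles remain for our method. First, a class records nothing
about a root, so a largest branch that is not attached at its own
centroid might be attached elsewhere in a second tree. Conditions (B1)
and (B3) rule this out. Second, two largest branches of opposite signs
can cancel in a peeling operator, as the two ends of a directed path
do. Condition (B2) leaves enough room to detect this cancellation at
the next order. We do not know how to remove either restriction.

\end{document}
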